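\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{A short proof of the structural decomposition, exponential trichotomy,
and index theorem for linear Hamiltonian PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\partial_t u=JLu$ be a linear Hamiltonian system in a real Hilbert space,
where $L$ has finite Morse index and $J$ is an arbitrary anti-self-dual operator.
We give a short and self-contained proof of the structural decomposition, the
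exponential trichotomy, and the index theorem of Lin and Zeng. We first remove the
hyperbolic part by the Fredholm alternative. We then show, by Parseval's identity
and one weak limit, that a maximal non-positive invariant subspace of the center
space has a non-negative $L$-orthogonal complement. Pontryagin's invariant subspace
theorem is not used, nor is any fixed point theorem or finite dimensional
approximation. Finally, we determine exactly when the decomposition can be taken
orthogonal to $\ker L$, which corrects one clause of the original statement.
\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{E:Ham}
\partial_t u=JLu,\qquad u\in X,
\end{equation}
where $X$ is a real Hilbert space and $J^*=-J$. The bounded symmetric form
$\langle L\cdot,\cdot\rangle$ has $n^-(L)<\infty$ negative directions, and is
uniformly positive on a complement of these directions and of $\ker L$. The
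operator $J$ may be unbounded and non-invertible, and $\ker L$ may have infinite
dimension. Such equations come from linearizing Hamiltonian PDEs at steady or
traveling states.

In this generality, Lin and Zeng \cite{LZ} obtained a block triangular form of $JL$.
From it they derived the exponential trichotomy of $e^{tJL}$ and the index formula
\[
k_r+2k_c+2k_i^{\le0}+k_0^{\le0}=n^-(L),
\]
which extends earlier counts such as those in \cite{Ma,KKS,CP}. Our purpose is to
give a simpler proof of these three results, Theorems 2.1--2.3 of \cite{LZ}, under
the same hypotheses. The perturbation theory and the applications in \cite{LZ} are
not discussed. We describe the earlier approach first, and then ours.

\medskip
\textbf{Invariant subspaces.} The proof in \cite{LZ} rests on Pontryagin's theorem
\cite{Po}: if $\ker L=\{0\}$, there is an invariant subspace of dimension $n^-(L)$
on which $L\le0$. This is obtained there by Krein's method \cite{Kr}, which uses the
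Schauder--Tychonoff theorem. A second proof, for separable $X$, uses Galerkin
approximation and a normal form for Hamiltonian matrices. The simplest proof of
Pontryagin's theorem known to us is Lomonosov's, as completed in \cite{KST}; see
\cite{Sa} for another short proof. It treats bounded operators in a non-degenerate
complex space. The subspace is written as the graph of a contraction solving a
Riccati equation. This equation is solved for strictly dissipative matrices by a
resolvent integral, and two limits then remove the dissipation and the finite
dimensional truncation.

We do not approximate the operator, and we look for only one vector at a time. Let
$T$ be the Cayley transform of $JL$ on the center space and let
$v(z)=(1-zT)^{-1}u$. Since $T$ conserves the energy,
\begin{equation}\label{E:intro}
\frac1{2\pi}\int_0^{2\pi}\langle Lv(re^{i\theta}),v(re^{i\theta})\rangle\,d\theta
=\frac{\langle Lu,u\rangle}{1-r^2},\qquad 0<r<1 .
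\end{equation}
If $u$ has negative energy, then $v(z)$ has arbitrarily large negative energy at
some points near the unit circle. After normalization these vectors have a weak
limit, which is an eigenvector of non-positive energy. The limit is nonzero because
$n^-(L)<\infty$. The same argument enlarges any non-positive invariant subspace whose
$L$-orthogonal complement contains a vector of negative energy. It applies directly
to real spaces and to degenerate $L$.

\medskip
\textbf{Structural decomposition.} Even with Pontryagin's theorem in hand, the proof
in \cite{LZ} has several further steps. A triangular form is built modulo $\ker L$,
the hyperbolic part is extracted from it by solving two Sylvester equations, and the
triangular form is built again on the center space. Each passage to a subspace
relies on a lemma showing that the hypotheses are inherited, and the symmetry of the
spectrum is proved separately. We reverse the order. The hyperbolic part and the
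spectral symmetry come at once from the Fredholm alternative. This also gives the
convergence of the series behind \eqref{E:intro}. The triangular form is then built
once, without ever restricting $J$ to a subspace.

One clause of \cite[Theorem 2.1]{LZ} needs a correction. It asserts that the center
blocks can also be taken orthogonal to $\ker L$ in the given inner product. This is
not always compatible with the boundedness of the block $A_{03}$ asserted in the same
theorem. Proposition \ref{P:orth} gives the necessary and sufficient condition. We
thus prove the original statement in every case where it is true, and all its other
clauses in general.

\medskip
\textbf{Related ideas.} The Cayley transform, the enlargement of a semidefinite
subspace inside its orthogonal complement, and the resulting triangular form are
classical in indefinite inner product spaces; see \cite{IKL,Na}. Detecting a sign by
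integrating the resolvent appears in the matrix step of \cite{KST}. The study of the
energy of approximate eigenvectors belongs to the theory of spectral points of
definite type \cite{LMM,AJT}, and a weak limit like that of Lemma \ref{L:weak} occurs
in \cite[Section 9.2]{LZ}. We have not seen these ideas combined as in Proposition
\ref{P:key}. The equivalent inner product of Lemma \ref{L:norm}, the choice of
$X_4$, and the final deductions in Sections \ref{S:ET} and \ref{S:index} follow
\cite{LZ} in outline. No result of that paper is assumed.

\medskip
The theorems are stated in Section \ref{S:main}. Section \ref{S:basic} collects
elementary facts. Section \ref{S:inv} constructs the invariant subspaces and is the
core of the proof. The three theorems are deduced in Sections
\ref{S:dec}--\ref{S:index}, and the Appendix treats the orthogonality to $\ker L$.

\section{Main results}\label{S:main}

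\subsection{Set-up}

Write $(\cdot,\cdot)$ for the inner product of $X$ and $\langle\cdot,\cdot\rangle$
for the pairing of $X^*$ with $X$. The hypotheses are those of \cite{LZ}.
\begin{enumerate}
\item[(\textbf{H1})] $J:X^*\supset D(J)\to X$ is densely defined and $J^*=-J$.
\item[(\textbf{H2})] $L:X\to X^*$ is bounded and $L^*=L$. There are closed subspaces
$X_\pm$ with
\[
X=X_-\oplus\ker L\oplus X_+,\qquad n^-(L):=\dim X_-<\infty,
\]
such that $\langle Lu,u\rangle<0$ on $X_-\setminus\{0\}$ and
$\langle Lu,u\rangle\ge\delta\|u\|^2$ on $X_+$ for some $\delta>0$.
\item[(\textbf{H3})] Every $f\in X^*$ vanishing on $X_-\oplus X_+$ lies in $D(J)$.
\end{enumerate}
We abbreviate
\[
A=JL,\quad [u,v]=\langle Lu,v\rangle,\quad K=\ker L,\quad Y=X_-\oplus X_+,\quad
n=n^-(L),
\]
and $D^\infty=\bigcap_kD(A^k)$. The symbol $\perp$ always refers to $[\cdot,\cdot]$,
so that $X^\perp=K$. A subspace is \emph{non-positive}, \emph{non-negative}, or
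\emph{neutral} if $[u,u]\le0$, $[u,u]\ge0$, or $[u,u]=0$ on it. In spectral arguments
we complexify without changing notation; the form is then Hermitian and linear in its
first argument.

\subsection{Structural decomposition}

\begin{theorem}\label{T:dec}
Under (\textbf{H1-3}), $X$ is the direct sum of closed subspaces
$X_0=\ker L,X_1,\dots,X_6$ with the following properties.
\begin{enumerate}
\item $X_j\subset D^\infty$ for $j\ne3$, $\dim X_1=\dim X_4$, $\dim X_5=\dim X_6$,
and $\dim X_1+\dim X_2+\dim X_5=n^-(L)$.
\item The block matrices of $JL$ and $L$ are, respectively,
{\small
\[
\setlength{\arraycolsep}{3pt}
\begin{pmatrix}
0&A_{01}&A_{02}&A_{03}&A_{04}&0&0\\
0&A_1&A_{12}&A_{13}&A_{14}&0&0\\
0&0&A_2&0&A_{24}&0&0\\
0&0&0&A_3&A_{34}&0&0\\
0&0&0&0&A_4&0&0\\
0&0&0&0&0&A_5&0\\
0&0&0&0&0&0&A_6
\end{pmatrix},\quad
\begin{pmatrix}
0&0&0&0&0&0&0\\
0&0&0&0&B_{14}&0&0\\
0&0&L_{X_2}&0&0&0&0\\
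0&0&0&L_{X_3}&0&0&0\\
0&B_{14}^*&0&0&0&0&0\\
0&0&0&0&0&0&B_{56}\\
0&0&0&0&0&B_{56}^*&0
\end{pmatrix}.
\]}
\item $B_{14}:X_4\to X_1^*$ and $B_{56}:X_6\to X_5^*$ are isomorphisms, and
$-L_{X_2}$ and $L_{X_3}$ are uniformly positive.
\item Every block of $JL$ other than $A_3$ is bounded; for $A_{03}$ and $A_{13}$ this
means that they extend boundedly to $X_3$.
\item $A_2$ and $A_3$ are anti-self-adjoint for the inner products $-[\cdot,\cdot]$
on $X_2$ and $[\cdot,\cdot]$ on $X_3$.
\item $\sigma(A_j)\subset i\R$ for $1\le j\le4$, $\sigma(A_5)\subset\{\re\lambda>0\}$,
and $\sigma(A_6)=-\sigma(A_5)$.
\item $n^-(L|_{X_1\oplus X_4})=\dim X_1$ and $n^-(L|_{X_5\oplus X_6})=\dim X_5$.
\end{enumerate}
Moreover, $X_1\oplus\dots\oplus X_4\subset X_-\oplus X_+$.
\end{theorem}

In place of the last inclusion, item 8 of \cite[Theorem 2.1]{LZ} reads
\begin{equation}\label{E:8}
(u,k)=0\qquad\text{for all }u\in X_1\oplus\dots\oplus X_4,\ k\in\ker L.
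\end{equation}

\begin{proposition}\label{P:orth}
Assume (\textbf{H1-3}).
\begin{enumerate}
\item[(a)] Statements 1--7 and \eqref{E:8} can be achieved together if and only if
\begin{equation}\label{E:O}
(k,\cdot)\in D(J)\qquad\text{for all }k\in\ker L.
\end{equation}
This condition may fail, even if $\dim\ker L=1$.
\item[(b)] They can always be achieved together for an equivalent inner product. They
can also always be achieved for the given one, if $A_{03}$ is only required to be
bounded in the graph norm of $A_3$.
\end{enumerate}
\end{proposition}

\subsection{Exponential trichotomy}

\begin{theorem}\label{T:ET}
Under (\textbf{H1-3}), $JL$ generates a $C^0$ group on $X$. The subspaces
\[
E^u=X_5,\qquad E^s=X_6,\qquad E^c=\bigoplus_{j=0}^4X_j=(E^u\oplus E^s)^\perp
\]
are invariant under it, and $m:=\dim E^u=\dim E^s\le n^-(L)$. The form
$[\cdot,\cdot]$ vanishes on $E^u$ and on $E^s$, and is non-degenerate on
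$E^u\oplus E^s$. There are $M>0$ and an integer $0\le k_0\le1+2(n^-(L)-m)$ such that
\[
|e^{tJL}|_{E^c}|\le M(1+|t|^{k_0}),\qquad t\in\R.
\]
If $m>0$ and $\lambda_u=\min\{\re\lambda:\lambda\in\sigma(JL),\ \re\lambda>0\}$, then
\[
|e^{tJL}|_{E^s}|+|e^{-tJL}|_{E^u}|\le M(1+t^{m-1})e^{-\lambda_ut},\qquad t\ge0.
\]
For each $k\ge1$ we have $D(A^k)=E^u\oplus(E^c\cap D(A^k))\oplus E^s$, and the same
estimates hold in the norm $\sum_{j=0}^k\|A^ju\|$.
\end{theorem}

\subsection{Index theorem}

Let $E_\lambda=\bigcup_k\ker(A-\lambda)^k$ and
\[
k_r=\sum_{\lambda>0}\dim E_\lambda,\qquad
k_c=\sum_{\re\lambda>0,\ \im\lambda>0}\dim E_\lambda.
\]
For real $\mu\ne0$, let $k^{\le0}(i\mu)$ be the largest dimension of a non-positive
subspace of $E_{i\mu}$, and put $k_i^{\le0}=\sum_{\mu>0}k^{\le0}(i\mu)$. Define
$k_0^{\le0}$ in the same way, using the form induced on $E_0/\ker L$.

\begin{theorem}\label{T:index}
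Under (\textbf{H1-3}), $\sigma(JL)$ is symmetric about both coordinate axes. For all
$\lambda$ and $k\ge1$, the four spaces $\ker(JL-a)^k$,
$a=\pm\lambda,\pm\bar\lambda$, have the same dimension. Moreover,
\begin{equation}\label{E:index}
k_r+2k_c+2k_i^{\le0}+k_0^{\le0}=n^-(L).
\end{equation}
\end{theorem}

\section{Basic properties of linear Hamiltonian systems}\label{S:basic}

Besides the closed graph theorem and weak compactness in Hilbert spaces, we use the
following textbook facts; for the first see \cite{EN}.
\begin{enumerate}
\item[(F1)] The sum of an anti-self-adjoint operator and a bounded operator generates
a $C^0$ group. Its resolvent set contains all real numbers of large modulus, and the
intersection of the domains of its powers is dense.
\item[(F2)] A densely defined anti-symmetric operator $S$ is anti-self-adjoint if
$S\pm a$ are onto for some $a>0$.
\item[(F3)] (Fredholm alternative.) If a linear map between vector spaces is a
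bijection plus a map of finite rank, then the dimension of its kernel is finite and
equals the codimension of its range.
\end{enumerate}
Since $J^*=-J$ and $L^*=L$,
\begin{equation}\label{E:skew}
[(A-\lambda)u,v]=-[u,(A+\bar\lambda)v],\qquad u,v\in D(A),\ \lambda\in\mathbf C.
\end{equation}

\begin{lemma}\label{L:elem}
(a) A non-positive subspace $V$ with $V\cap K=\{0\}$ has dimension at most $n$.

(b) $E_\lambda\perp E_\nu$ if $\bar\lambda+\nu\ne0$.
\end{lemma}

\begin{proof}
(a) A vector of $V$ lying in $K\oplus X_+$ must lie in $K$. So the projection onto
$X_-$ along $K\oplus X_+$ is injective on $V$.

(b) Let $(A-\lambda)^ku=0$ and $v\in E_\nu$. As $A+\bar\lambda$ is bijective on
$E_\nu$, we can write $v=(A+\bar\lambda)^kw$ with $w\in E_\nu$. Then $[u,v]=0$ by
\eqref{E:skew}.
\end{proof}

Let $\Pi$ and $Q=I-\Pi$ be the projections onto $K$ and $Y$ associated with
$X=K\oplus Y$. Hypothesis (\textbf{H3}) says that $\Pi^*X^*\subset D(J)$.

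\begin{lemma}\label{L:norm}
There are $f_1,\dots,f_n\in X^*$ and an equivalent inner product
$(u,v)_G=\langle Gu,v\rangle$, for which $K$ and $Y$ are orthogonal, such that
\begin{equation}\label{E:form}
[y,y]=\|y\|_G^2-\sum_{j=1}^n|f_j(y)|^2,\qquad y\in Y.
\end{equation}
In addition:
\begin{enumerate}
\item[(a)] $D(JG)=D(A)$, the operator $JG-A$ is bounded, and $A$ generates a $C^0$
group preserving $[\cdot,\cdot]$;
\item[(b)] $\Pi A$ is bounded on $D(A)$ in the norm of $X$;
\item[(c)] if $\re\lambda\ne0$, then $A-\lambda:D(A)\to X$ is a bijection plus a map
of finite rank.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $n$ functionals $f_j\in X^*$ whose common kernel in $Y$ is $X_+$. After
multiplying them by a large constant, $[y,y]+\sum f_j(y)^2$ is uniformly positive on
$Y$. This persists under small changes of the $f_j$, so we may take $f_j\in D(J)$.
Replacing $f_j$ by $f_j-\Pi^*f_j\in D(J)$, we may also assume $f_j|_K=0$. Put
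\[
Fu=\sum_jf_j(u)f_j,\qquad
\langle Gu,v\rangle=[u,v]+\langle Fu,v\rangle+(\Pi u,\Pi v).
\]
This is an equivalent inner product. It makes $K$ and $Y$ orthogonal and satisfies
\eqref{E:form}.

Since $G$ is its Riesz map and $J^*=-J$, the operator $S=JG$ is anti-self-adjoint for
$(\cdot,\cdot)_G$. The range of $G-L$ lies in $D(J)$. Hence $D(S)=D(A)$, and
$S-A=J(G-L)$ is bounded by the closed graph theorem. Now (a) follows from (F1) and
\eqref{E:skew}.

As $A\Pi=0$, the operator $S\Pi$ is bounded. So is $\Pi S$, which is a restriction of
minus its adjoint. This gives (b). It also shows that $QSQ$ differs from $S$ by a
bounded anti-symmetric operator, and so is anti-self-adjoint. Finally, on $K\oplus Y$,
\[
A+JF=SQ=\begin{pmatrix}0&\Pi S\\0&QSQ\end{pmatrix}.
\]
Thus $A+JF-\lambda$ is bijective for $\re\lambda\ne0$. Since $JF$ has finite rank,
(c) follows.
\end{proof}

\begin{lemma}\label{L:weak}
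Suppose that $w_l\in Y$, $\|w_l\|_G=1$, $\limsup\,[w_l,w_l]\le0$, and $w_l$ converges
weakly to $w$. Then $w\ne0$ and $[w,w]\le0$.
\end{lemma}

\begin{proof}
By \eqref{E:form}, $\sum_j|f_j(w)|^2=\lim\,(1-[w_l,w_l])\ge1\ge\|w\|_G^2$.
\end{proof}

\section{Invariant subspaces}\label{S:inv}

\subsection{The hyperbolic part}

Define
\[
E^u=\bigoplus_{\re\lambda>0}E_\lambda,\qquad
E^s=\bigoplus_{\re\lambda<0}E_\lambda,\qquad H=E^u\oplus E^s,\qquad E^c=H^\perp.
\]
These spaces are stable under complex conjugation, and we use the same letters for
their real parts.

\begin{proposition}\label{P:hyp}
The spaces $E^u$ and $E^s$ are neutral and have dimension at most $n$. For
$\re\lambda\ne0$, the form pairs $E_\lambda$ non-degenerately with $E_{-\bar\lambda}$.
Moreover $X=H\oplus E^c$, both summands are invariant under $A$ and $e^{tA}$, and
$\sigma(A|_{E^c})\subset i\R$.
\end{proposition}

\begin{proof}
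Since $K\subset E_0$, the first assertion follows from Lemma \ref{L:elem}. In
particular $E_\lambda=\ker(A-\lambda)^k$ with $k=n+1$ whenever $\re\lambda\ne0$.

Fix such a $\lambda$, and fix $a$ in the resolvent set of $A$. On $D(A^k)$,
\[
(A-\lambda)^k=\big((A-\lambda)(A-a)^{-1}\big)^k(A-a)^k,
\]
which is a bijection plus a map of finite rank by Lemma \ref{L:norm}(c). By (F3), its
range has codimension $\dim E_\lambda$. The range meets $E_\lambda$ trivially, since
$(A-\lambda)^ku\in E_\lambda$ implies $u\in E_\lambda$. Hence
\[
X=E_\lambda\oplus\ran(A-\lambda)^k.
\]
By \eqref{E:skew}, $E_{-\bar\lambda}$ is $L$-orthogonal to the second summand. A
vector of $E_{-\bar\lambda}$ that is also $L$-orthogonal to $E_\lambda$ therefore lies
in $K$, and so is zero. Exchanging $\lambda$ and $-\bar\lambda$, we see that the
pairing is non-degenerate.

With Lemma \ref{L:elem}(b), this shows that the form is non-degenerate on the finite
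dimensional space $H$. Thus $X=H\oplus E^c$. The invariance of $H$ passes to $E^c$ by
\eqref{E:skew} and Lemma \ref{L:norm}(a). For $\re\lambda\ne0$, the conclusion of (F3)
holds for $A-\lambda$ on $X$ and on $H$, hence also on $E^c$. There $A-\lambda$ is
injective, so it is bijective.
\end{proof}

\subsection{A maximal non-positive invariant subspace of the center space}

\begin{proposition}\label{P:key}
There is a real non-positive subspace $Z$ with
\[
K\subset Z\subset E^c\cap D(A),\qquad AZ\subset Z,\qquad\dim Z/K\le n,
\]
such that $Z^\perp\cap E^c$ is non-negative.
\end{proposition}

\begin{proof}
We work in $E^c$ throughout, and take $L$-orthogonal complements in $E^c$. Let
\[
T=(1+A)(1-A)^{-1}=2(1-A)^{-1}-1.
\]
This real operator is bounded and invertible, and is the identity on $K$. It preserves
$[\cdot,\cdot]$ by \eqref{E:skew}. Since $\sigma(A|_{E^c})\subset i\R$, the operator
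\[
1-zT=\big((1-z)-(1+z)A\big)(1-A)^{-1}
\]
is invertible for $|z|<1$. Hence $(1-zT)^{-1}=\sum_{k\ge0}z^kT^k$ in the open unit
disk.

\smallskip
\emph{Step 1. Choice of $Z$.} Consider the real, non-positive, $T$-invariant subspaces
$Z\supset K$. The space $K$ is one of them, and each has $\dim Z/K\le n$ by Lemma
\ref{L:elem}(a). Choose one for which this dimension is largest. It is closed.

Both $T$ and $(1-A)^{-1}=\frac12(1+T)$ are injective, equal the identity on $K$, and
map $Z$ into itself. As $\dim Z/K<\infty$, they map $Z$ onto itself. Consequently
$Z\subset D(A)$ and $AZ\subset Z$, and the closed spaces $Z^\perp$ and
$N=Z\cap Z^\perp$ are $T$-invariant. Suppose that some $u\in Z^\perp$ has $[u,u]<0$.
We shall enlarge $Z$, which is a contradiction.

\smallskip
\emph{Step 2. An eigenvector modulo $N$.} Let $v(z)=\sum_kz^kT^ku\in Z^\perp$.
Integrating term by term, we get
\[
\frac1{2\pi}\int_0^{2\pi}[v(re^{i\theta}),v(re^{i\theta})]\,d\theta
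=\sum_{k\ge0}r^{2k}[T^ku,T^ku]=\frac{[u,u]}{1-r^2}.
\]
So there are $z_l\to z$, with $|z|=1$, such that $[v(z_l),v(z_l)]\to-\infty$.

Let $W$ be the $(\cdot,\cdot)_G$-orthogonal complement of $N$ in $Z^\perp$. Then
$W\cap Z=\{0\}$, and $W\subset Y$ because $K\subset N$. Write
\[
v(z_l)\in t_lw_l+N,\qquad w_l\in W,\quad\|w_l\|_G=1,\quad t_l>0.
\]
Since $N\perp Z^\perp$, we have $t_l^2[w_l,w_l]\to-\infty$. Thus $t_l\to\infty$, and
$[w_l,w_l]<0$ for large $l$. By Lemma \ref{L:weak}, a subsequence of $w_l$ converges
weakly to some $w\in W$ with $w\ne0$ and $[w,w]\le0$. Now
\[
(1-z_lT)w_l-t_l^{-1}u\in N,
\]
and $N$ is weakly closed. In the limit, $Tw\in\zeta w+N$ with $\zeta=1/z$.

\smallskip
\emph{Step 3. Return to the real space.} If $\zeta=\pm1$, then $\re w$ and $\im w$
each satisfy $Tx\in\zeta x+N$. Since their energies add up to $[w,w]\le0$, one of them
is nonzero and has non-positive energy. Let $V$ be its span. If $\zeta\ne\pm1$, then
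\[
[w,\bar w]=[Tw,T\bar w]=\zeta^2[w,\bar w]
\]
gives $[w,\bar w]=0$. Hence $V=\operatorname{span}\{\re w,\im w\}$ is non-positive.

In both cases $V$ is a nonzero, real, non-positive subspace of $W\subset Z^\perp$, and
$TV\subset V+N$. So $Z\oplus V$ is non-positive and $T$-invariant, contrary to the
choice of $Z$.
\end{proof}

\section{Structural decomposition}\label{S:dec}

We now prove Theorem \ref{T:dec}. Let $Z$ be given by Proposition \ref{P:key}, and let
$N=Z\cap Z^\perp$ and $Y^c=Y\cap E^c$. Note that $Z\subset D^\infty$ and
$X=K\oplus Y^c\oplus H$.

\medskip
\textbf{The subspaces.} Put $X_0=K$, $X_5=E^u$, $X_6=E^s$, and $X_1=N\cap Y$. Let $X_2$
be a complement of $X_1$ in $Z\cap Y$. By the Cauchy--Schwarz inequality on $Z$, every
neutral vector of $Z$ lies in $N$. Hence the form is negative definite on $X_2$.

Since $D^\infty$ is dense and contains $K\oplus H$, the space $D^\infty\cap Y^c$ is
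dense in $Y^c$. A nonzero vector of $X_1\oplus X_2$ is not $L$-orthogonal to $Y^c$, for
otherwise it would lie in $X^\perp=K$. Therefore every linear functional on
$X_1\oplus X_2$ has the form $[\cdot,g]$ with $g\in D^\infty\cap Y^c$. Given a basis
$e_1,\dots,e_d$ of $X_1$, choose such vectors $g_j$ with $[e_i,g_j]=\delta_{ij}$ and
$g_j\perp X_2$. The vectors
\[
g_j-\tfrac12\sum_i[g_j,g_i]\,e_i,\qquad1\le j\le d,
\]
have the same properties and span a neutral space, which we call $X_4$. The form is
non-degenerate on $V=X_1\oplus X_2\oplus X_4$. Setting $X_3=V^\perp\cap Y^c$, we obtain
$Y^c=V\oplus X_3$. Thus $X=\bigoplus_{j=0}^6X_j$ with $X_1,\dots,X_4\subset Y$, and
\begin{equation}\label{E:flag}
N=X_0\oplus X_1,\qquad Z=N\oplus X_2,\qquad Z^\perp\cap E^c=N\oplus X_3.
\end{equation}

\textbf{The form $L$.} The block matrix of $L$, the invertibility of $B_{14}$ and
$B_{56}$, and statement 7 follow from the construction and Proposition \ref{P:hyp}.
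By \eqref{E:flag} and Proposition \ref{P:key}, $X_3$ is non-negative. A neutral vector
of $X_3$ is then $L$-orthogonal to every $X_j$, so it lies in $K\cap Y=\{0\}$. By Lemma
\ref{L:weak}, the form is uniformly positive on $X_3$. This proves statement 3.

Let $p=\dim X_1+\dim X_2+\dim X_5$. The space $X_1\oplus X_2\oplus X_5$ is non-positive
and meets $K$ trivially, so $p\le n$. The space $X_0\oplus X_1\oplus X_3\oplus X_5$ is
non-negative and has codimension $p$. It meets $X_-$ trivially, so $n\le p$. This
proves statement 1.

\medskip
\textbf{The operator $JL$.} The three spaces in \eqref{E:flag} are invariant under
$A$, by $AZ\subset Z$ and \eqref{E:skew}. So are $E^c$, $X_5$, and $X_6$, while
$AX_0=0$. This gives the block matrix of $JL$.

Let $P_j$ be the projections onto the $X_j$, and let $P=I-P_0-P_3$. Then $P$ is the
$L$-orthogonal projection onto the finite dimensional space $V\oplus H\subset D(A)$.
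It has the form $Pu=\sum_i[u,h_i]h_i'$ with $h_i,h_i'\in D(A)$. Hence $AP$ is bounded,
and so is $PA$ by \eqref{E:skew}. Also $AP_0=0$, and $P_0A=\Pi(I-P)A$ is bounded by
Lemma \ref{L:norm}(b). Therefore $A-P_3AP_3$ is bounded on $D(A)$, which is
statement 4.

By (F1), all real numbers of large modulus now belong to the resolvent set of
$P_3AP_3$, and thus to that of $A_3$. The block forms and \eqref{E:skew} show that
$A_2$ and $A_3$ are anti-symmetric for $[\cdot,\cdot]$. Statement 5 follows from (F2),
and with it $\sigma(A_2)\cup\sigma(A_3)\subset i\R$.

If $A_1x=\lambda x$ with $x\ne0$ and $\lambda\ne0$, then $x+\lambda^{-1}A_{01}x$ is an
eigenvector of $A$ in $E^c$. So $\sigma(A_1)\subset i\R$. Finally, \eqref{E:skew} gives
\[
B_{14}A_4=-A_1^*B_{14},\qquad B_{56}A_6=-A_5^*B_{56}.
\]
Hence $\sigma(A_4)=-\sigma(A_1)$ and $\sigma(A_6)=-\sigma(A_5)$, which completes
statement 6 and the proof. \qed

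\begin{remark}
When $\ker L=\{0\}$, the space $X_1\oplus X_2\oplus X_5$ is invariant, non-positive,
and of dimension $n^-(L)$. So Pontryagin's theorem, in the form of
\cite[Theorem 5.1]{LZ}, is a consequence of the argument.
\end{remark}

\section{Exponential trichotomy}\label{S:ET}

The group and the invariant splitting in Theorem \ref{T:ET} were obtained in Lemma
\ref{L:norm} and Proposition \ref{P:hyp}. The estimates on $E^u$ and $E^s$ are the
usual ones for $m\times m$ matrices.

Let $d=\dim X_1\le n-m$ and $\tau=1+|t|$. The groups $e^{tA_2}$ and $e^{tA_3}$ are
bounded, and $|e^{tA_1}|+|e^{tA_4}|\le C\tau^{d-1}$. Take $u\in E^c\cap D(A)$ with
$\|u\|=1$, and put $u_j(t)=P_je^{tA}u$. The off-diagonal blocks are bounded, so
Duhamel's formula, applied from the bottom row upwards, gives in turn
\[
\|u_4\|\le C\tau^{d-1},\qquad\|u_2\|+\|u_3\|\le C\tau^{d},\qquad
\|u_1\|\le C\tau^{2d},\qquad\|u_0\|\le C\tau^{2d+1}.
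\]
These bounds include the case $d=0$, where $u_1=u_4=0$. By density, the estimate on
$E^c$ holds with $k_0=2d+1$.

Since $H\subset D^\infty$, the splitting restricts to $D(A^k)$. The powers $A^j$
respect the splitting and commute with $e^{tA}$. Applying the estimates to $A^ju$,
$0\le j\le k$, finishes the proof of Theorem \ref{T:ET}. \qed

\section{The index theorem}\label{S:index}

Complex conjugation gives the symmetry $\lambda\mapsto\bar\lambda$ of $\sigma(A)$ and of
$\dim\ker(A-\lambda)^k$. The map $\lambda\mapsto-\bar\lambda$ fixes $i\R$. Off $i\R$,
the spectrum consists of the eigenvalues of $A|_H$. There, by Proposition \ref{P:hyp}
and \eqref{E:skew}, $(A+\bar\lambda)|_{E_{-\bar\lambda}}$ is minus the adjoint of
$(A-\lambda)|_{E_\lambda}$ under a non-degenerate pairing. The kernels of their $k$-th
powers thus have equal dimension. This proves the symmetry statements in Theorem
\ref{T:index}.

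For $\mu\in\R$, let $\kappa(\mu)$ be the largest dimension of a non-positive subspace
of $E_{i\mu}$ meeting $K$ trivially. Then $\kappa(0)=k_0^{\le0}$, and
$\kappa(\pm\mu)=k^{\le0}(i\mu)$ for $\mu>0$. As $\dim E^u=k_r+2k_c$, formula
\eqref{E:index} is the identity
\begin{equation}\label{E:count}
\dim E^u+\sum_{\mu\in\R}\kappa(\mu)=n.
\end{equation}

Choose such subspaces, of dimension $\kappa(\mu)$, for finitely many $\mu$. By Lemma
\ref{L:elem}(b), their direct sum with $E^u$ is non-positive. It meets $K$ trivially,
since $K\subset E_0$ and the spaces $E_\lambda$ are independent. Lemma \ref{L:elem}(a)
gives the inequality $\le$ in \eqref{E:count}.

Conversely, $AK=0$ and $A$ acts on the finite dimensional space $Z/K$ with spectrum
$\sigma(A_1)\cup\sigma(A_2)\subset i\R$. So $A|_Z$ is annihilated by a polynomial with
roots in $i\R$, and $Z=\bigoplus_\mu(Z\cap E_{i\mu})$. Each summand is non-positive.
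Therefore
\[
\sum_\mu\kappa(\mu)\ge\dim Z/K=\dim X_1+\dim X_2=n-\dim E^u,
\]
and Theorem \ref{T:index} is proved. \qed

\section{Appendix}

Here we prove Proposition \ref{P:orth}. Let $\Pi'$ be the
$(\cdot,\cdot)$-orthogonal projection onto $K$, and let $Q'=I-\Pi'$. The map $Q'$
preserves $[\cdot,\cdot]$ and is an isomorphism from $Y$ onto $Q'X$. It also satisfies
$AQ'=A$.

\medskip
\textbf{Proof of (a).} If \eqref{E:O} holds, then $Q'X_\pm$ satisfy (\textbf{H2-3}).
Theorem \ref{T:dec}, applied with these subspaces, gives \eqref{E:8}.

Conversely, suppose that statements 1--7 and \eqref{E:8} hold. Then $\Pi'A=A_{03}$ on
$X_3\cap D(A)$, and $A$ is bounded on the other $X_j$. So $\Pi'A$ is bounded on $D(A)$.
By Lemma \ref{L:norm}(a), so is $\Pi'JG$, and hence $\Pi'J$ is bounded on $D(J)$. For
$k\in K$, the map $f\mapsto(k,Jf)=(k,\Pi'Jf)$ is therefore bounded. This means that
$(k,\cdot)\in D(J^*)=D(J)$.

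For an example where \eqref{E:O} fails, take $X=X^*=L^2(\R)$ and $J=\partial_x$ with
domain $H^1(\R)$. Fix a unit vector $e\notin H^1(\R)$, and $g\in H^1(\R)$ with
$(g,e)=1$. Let
\[
Lu=u-(u,e)e,\qquad X_-=\{0\},\qquad X_+=\{u:(u,g)=0\}.
\]
For $u\in X_+$ we have $(u,e)=-(Lu,g)$, so $\|u\|^2\le(1+\|g\|^2)\langle Lu,u\rangle$.
The annihilator of $X_+$ is spanned by $g$. Thus (\textbf{H1-3}) hold, while $\ker L$
is spanned by $e\notin D(J)$.

\medskip
\textbf{Proof of (b).} Theorem \ref{T:dec} gives \eqref{E:8} for $(\cdot,\cdot)_G$. For
the given inner product, replace $X_j$ by $Q'X_j$ for $1\le j\le4$. This achieves
\eqref{E:8}. Under the identifications made by $Q'$, it changes only the top row of
$JL$, where $A_{0j}$ becomes $\Pi'A|_{X_j}$. The latter is bounded for $j=1,2,4$ by
finite dimensionality. For $j=3$ it equals $\Pi'(A_{03}+A_{13}+A_3)$, which is bounded
in the graph norm of $A_3$. \qed

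\end{document}
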